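\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp solvability of stochastic fractional diffusion equations]{Sharp solvability and matching moment bounds for stochastic fractional diffusion equations with rough noise}
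\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15; Secondary 60G22, 26A33, 60H07}
\keywords{Anderson model, Skorohod solution, rough noise, Wiener chaos, Mittag-Leffler function, intermittency, H\"older continuity}

\begin{abstract}
We study the equation
\[
\Big(\partial^{\beta}+\frac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u(t,x)=\lambda\, I_{0+}^{\gamma}\big[u(t,x)\dot W(t,x)\big],\qquad t>0,\ x\in\R,
\]
for all $\alpha>0$, $\beta\in(0,2]$ and $\gamma\ge0$. The Gaussian noise $\dot W$ has Hurst indices $H_0\in[1/2,1)$ in time and $H\in(0,1/2]$ in space. We find the necessary and sufficient condition for a Skorohod solution to exist. For the heat equation it is $2H_0+H>5/4$, which proves a conjecture of Liu, Hu and Wang. For the wave equation it is $H_0+H>3/4$. Whenever a global solution exists, we prove upper and lower moment bounds whose exponents have the same order in $t$, $p$ and $\lambda$, and we obtain H\"older continuity.
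\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic fractional diffusion equation
\begin{equation}\label{e:fde}
\begin{cases}
\big(\partial^{\beta}+\frac{\nu}{2}(-\Delta)^{\alpha/2}\big)u(t,x)=\lambda\, I_{0+}^{\gamma}\big[u(t,x)\dot W(t,x)\big], & t>0,\ x\in\R,\\
u(0,\cdot)=\mu_0, & \text{if }\beta\in(0,1],\\
u(0,\cdot)=\mu_0,\quad \partial_tu(0,\cdot)=\mu_1, & \text{if }\beta\in(1,2].
\end{cases}
\end{equation}
The parameters satisfy $\alpha,\nu>0$, $\beta\in(0,2]$, $\gamma\ge0$ and $\lambda\ne0$. The data $\mu_0>0$ and $\mu_1\ge0$ are constants, and we put $\mu_1=0$ when $\beta\le1$. The operators in time are the Riemann--Liouville integral and the Caputo derivative,
\[
I_{0+}^\gamma f(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-r)^{\gamma-1}f(r)\,\ud r,\qquad \partial^\beta f=I_{0+}^{\lceil\beta\rceil-\beta}f^{(\lceil\beta\rceil)},
\]
with $I^0_{0+}$ the identity. The noise is centered and Gaussian, with
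\[
\E[\dot W(t,x)\dot W(s,y)]=\Lambda_{H_0}(t-s)\Lambda_H(x-y),\qquad \Lambda_H=\tfrac12\big(|\cdot|^{2H}\big)''
\]
in the sense of distributions. We always assume $H_0\in[1/2,1)$ and $H\in(0,1/2]$. The choices $(\alpha,\beta,\gamma)=(2,1,0)$ and $(2,2,0)$ give the stochastic heat equation (SHE) and the stochastic wave equation (SWE).

Our starting point is the theorem of Guo, Song and Song \cite[Theorem 3.2]{GSS}. For $H<1/2$ it gives a unique Skorohod solution of \eqref{e:fde}, and an upper bound for its $p$-th moments, provided that
\begin{equation}\label{e:old}
\begin{cases}
2\alpha+\frac\alpha\beta\min\big(2\gamma-2+2H_0,\ 2\gamma-1+\frac{\beta(1-2H)}{\alpha},\ 0\big)>3-4H, & \text{if }\beta<2,\\
\alpha\min(1+\gamma,2)>3-4H, & \text{if }\beta=2.
\end{cases}
\end{equation}
Two questions remain after that work. First, \eqref{e:old} is shown to be necessary only for $H_0=1/2$. Second, the lower bound in \cite{GSS} does not grow with $p$, and for $H_0>1/2$ it requires $\beta\le1$ or $(\beta,\gamma)=(2,0)$; a matching lower bound is left there as an open problem. We answer both questions for all values of the parameters.

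For $H_0>1/2$ the first question has been studied most closely for the SHE. X.~Chen \cite{Chen19} proved that $H_0+H>3/4$ is sufficient, and Z.-Q.~Chen and Hu \cite{CH} proved that $2H_0+H>5/4$ is necessary. Liu, Hu and Wang \cite{LHW} showed that the latter condition makes each chaos finite. They proved that the chaos series converges if in addition $H>1/20$ or $4H_0+12H>3$, and conjectured that no extra assumption is needed. For the SWE, the condition $H>1/4$ is necessary and sufficient when $H_0=1/2$ (Balan \emph{et al.} \cite{BJQ}) and sufficient when $H_0>1/2$ (Song \emph{et al.} \cite{SSX}). Sharp conditions for the SWE were found by Chen \emph{et al.} \cite{CDST} for nonnegative spatial covariances, and recently by Wang, Xia and Zheng \cite{WXZ} for time-independent rough noise. Equation \eqref{e:fde} with noise that is not rough is treated in \cite{CE,CGS,CHHH,CHN}, and sharp criteria for additive noise are given in \cite{AAMM,CLX}.

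As for the second question, the moments of the SHE are accessible through the Feynman--Kac formula; see \cite{Chen19} for rough noise. Hu and Wang \cite{HW} and Chen \emph{et al.} \cite{CGS} obtained matching bounds for other equations by diagram expansions, which use the nonnegativity of the covariance and of the fundamental solution. Exact asymptotics are known for time-independent noise \cite{BCC,CE,WXZ} and for the SWE with Riesz covariances \cite{BCW}. In our setting the noise depends on time, and neither the covariance nor the fundamental solution need be nonnegative.

We now comment on the results and their proofs. Theorem \ref{th:main} gives the exact solvability condition. The usual route to existence is the embedding of $L^{1/H_0}$ into the temporal Hilbert space \cite{MMV}. It controls the sum over the $n!$ orderings of the time variables by the correct factor $(n!)^{H_0}$, but it is wasteful on a single ordering. We treat these two matters separately. Proposition \ref{pr:sym}, the main new tool, produces the factor $(n!)^{H_0}$ without leaving the Hilbert norm, at the price of an arbitrarily small negative power of the time gaps. Proposition \ref{pr:chain} estimates a single ordering with enough room to pay this price. It uses the Laplace transform in time, as is done for the SWE in \cite{CDST,WXZ}, and the familiar splitting of the rough spatial weights \cite{BJQ,GSS}.

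Theorem \ref{th:main} also gives the matching lower moment bound. For this we test the solution against a Wick exponential, which leads to a deterministic equation with a potential. This device appears in \cite{BCC,BCW,WXZ}. Closest to our argument is \cite{WXZ}, where it is combined with spatial stationarity and a Schr\"odinger ground state. For $\gamma>0$ the variables do not separate, and Lemma \ref{le:growth} supplies the growth estimate by a different argument. We do not identify the exact constants in the exponents. Finally, Proposition \ref{pr:nec} characterizes local solvability, and Theorem \ref{th:holder} gives H\"older continuity of every global solution.

Section \ref{se:pre} contains the preliminaries. Solvability and moments are treated in Section \ref{se:main}, and H\"older continuity in Section \ref{se:holder}. Auxiliary lemmas are proved in Appendix \ref{ap}.

The letters $c,C$ stand for positive constants that may change from line to line. Unless otherwise stated, they do not depend on $n,\bk,t,x,p,\lambda,\mu_0,\mu_1$. We write $A\asymp B$ for $cB\le A\le CB$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Also $\jp{\sigma}=(1+\sigma^2)^{1/2}$, $\N_0=\{0,1,\dots\}$, and $|\bk|=k_1+\dots+k_n$ for $\bk\in\N_0^n$. A dilation of $x$ changes $\nu$ and multiplies $\lambda$ by a constant, so we take $\nu=2$ from now on.

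\section{Preliminaries}\label{se:pre}

The following abbreviations are used throughout:
\begin{equation}\label{e:not}
h=2H_0-1,\qquad a=1-2H,\qquad \iota=\one_{\{\beta=2\}},\qquad \Theta(b)=2\beta+2\gamma-\frac{\beta(1+b)}{\alpha}.
\end{equation}
Note that $h,a\in[0,1)$.

\subsection{Malliavin calculus}

A general reference is \cite{Nualart}. We write $\cF\varphi(s,\xi)=\int e^{-ix\xi}\varphi(s,x)\,\ud x$ for the Fourier transform in space, and $\widehat\varphi$ for the transform in all variables. The noise is realized as an isonormal process $W$ over the space $\cH$ of real tempered distributions on $\R^2$ whose Fourier transform is a function with
\[
\|\varphi\|^2:=c_*\int_{\R^2}|\widehat\varphi(\tau,\xi)|^2|\tau|^{-h}|\xi|^a\,\ud\tau\,\ud\xi<\infty .
\]
Here $c_*=c_{H_0}c_H$ and $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. Defining the noise also for negative times has no effect on \eqref{e:fde}.

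By a \emph{kernel} of order $n$ we mean a real tempered distribution $f$ in the variables $(s_j,x_j)_{j\le n}$ whose spatial transform is a function with $\sup_{\bxi}\int_{\R^n}|\cF f(\bs,\bxi)|\,\ud\bs<\infty$. It belongs to $\cH^{\otimes n}$ exactly when
\begin{equation}\label{e:norm}
\|f\|^2:=c_*^n\int_{\R^{2n}}|\widehat f(\boldsymbol\tau,\bxi)|^2\prod_{j=1}^n|\tau_j|^{-h}|\xi_j|^a\,\ud\boldsymbol\tau\,\ud\bxi
\end{equation}
is finite. For a permutation $\pi\in S_n$, let $f^\pi$ be obtained by permuting the pairs $(s_j,x_j)$, and let $\tilde f=\frac1{n!}\sum_{\pi\in S_n}f^\pi$. The multiple Wiener integral $I_n$ satisfies
\begin{equation}\label{e:hyper}
\|I_n(\tilde f)\|_2^2=n!\,\|\tilde f\|^2,\qquad \|I_n(\tilde f)\|_p\le(p-1)^{n/2}\|I_n(\tilde f)\|_2\quad(p\ge2).
\end{equation}

For $\phi\in\cH$ we have $e^{W(\phi)-\|\phi\|^2/2}=\sum_nI_n(\phi^{\otimes n})/n!$. So if $X=\sum_{n\ge0}I_n(g_n)\in L^2(\Omega)$ with $g_n$ symmetric, H\"older's inequality gives
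\begin{equation}\label{e:CM}
\Big|\sum_{n\ge0}\langle g_n,\phi^{\otimes n}\rangle\Big|=\Big|\E\big[Xe^{W(\phi)-\|\phi\|^2/2}\big]\Big|\le\|X\|_p\exp\Big(\frac{\|\phi\|^2}{2(p-1)}\Big).
\end{equation}

The Skorohod integral has the following description \cite[Proposition 1.3.7]{Nualart}. Let $V=\sum_{n\ge1}I_{n-1}(g_n)\in L^2(\Omega;\cH)$, where $g_n\in\cH^{\otimes n}$ is symmetric in the first $n-1$ pairs of variables, on which $I_{n-1}$ acts. Then $V$ is Skorohod integrable if and only if $\sum_nI_n(\tilde g_n)$ converges in $L^2(\Omega)$, and this sum is its integral.

\subsection{Mittag-Leffler function}

Let $E_{\beta,b}(z)=\sum_{k\ge0}z^k/\Gamma(\beta k+b)$. The fundamental solution $Y$ of \eqref{e:fde} is determined by
\[
\cF Y(t,\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-t^\beta|\xi|^\alpha),\qquad t>0;
\]
see \cite{CGS,GSS}. We set $Y(t,\cdot)=0$ for $t\le0$. The expansions \cite[(1.8.28), (1.8.31)]{KST} show that $E_{\beta,\beta+\gamma}$ is bounded on $(-\infty,0]$. Thus, for $t,L>0$,
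\begin{equation}\label{e:Y}
|\cF Y(t,\xi)|\le Ct^{\beta+\gamma-1},\qquad \cF Y(Lt,L^{-\beta/\alpha}\xi)=L^{\beta+\gamma-1}\cF Y(t,\xi).
\end{equation}
Termwise integration for large real $z$, followed by analytic continuation, gives
\begin{equation}\label{e:G}
G(z,\xi):=\int_0^\infty e^{-zt}\cF Y(t,\xi)\,\ud t=\frac{z^{-\gamma}}{z^\beta+|\xi|^\alpha},\qquad\Re z>0 .
\end{equation}

We also need a dyadic decomposition of \eqref{e:G}. Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $k\ge1$ let $\chi_k(r)=\chi_0(2^kr)-\chi_0(2^{k-1}r)$. Then $\chi_k\ge0$, $\chi_k(r)=0$ for $r\le2^{-k}$, and $\sum_{k\ge0}\chi_k=1$ on $(0,\infty)$. Put
\begin{equation}\label{e:Gk}
G_k(\sigma,\xi)=\int_0^\infty e^{-(1+i\sigma)r}\chi_k(r)\,\cF Y(r,\xi)\,\ud r .
\end{equation}

\section{Existence, uniqueness and moment bounds of the solution}\label{se:main}

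Without noise, \eqref{e:fde} is solved by $J_0(t)=\mu_0+\mu_1t$. We use the notion of solution of \cite{GSS}, allowing a finite time horizon.

\begin{definition}
Let $T\in(0,\infty]$. An adapted, square integrable random field $u$ is a \emph{mild Skorohod solution} of \eqref{e:fde} on $[0,T)$ if for every $t\in[0,T)$ and $x\in\R$ the Skorohod integral below exists and
\[
u(t,x)=J_0(t)+\lambda\int_0^t\int_\R Y(t-s,x-y)u(s,y)\,W(\ud s,\ud y).
\]
The product in the integrand is formed chaos by chaos, with $Y$ acting through its Fourier transform. The solution is \emph{global} if $T=\infty$.
\end{definition}

Comparing chaos components shows that a solution must be given by
\begin{equation}\label{e:chaos}
u(t,x)=J_0(t)+\sum_{n\ge1}I_n\big(\tilde f_n(t,x)\big),
\end{equation}
and is therefore unique. Here $f_n(t,x)$ is the kernel with
\begin{equation}\label{e:fn}
\cF f_n(t,x)(\bs,\bxi)=\lambda^nJ_0(s_1)\,e^{-ix\eta_n}\prod_{j=1}^n\cF Y(s_{j+1}-s_j,\eta_j)\,\one_{T_n(t)}(\bs),
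\end{equation}
where $\eta_j=\xi_1+\dots+\xi_j$, $s_{n+1}=t$ and $T_n(t)=\{0<s_1<\dots<s_n<t\}$. Conversely, \eqref{e:chaos} is a solution on $[0,T)$ if for all $t<T$
\begin{equation}\label{e:two}
\sum_{n\ge1}\frac1{n!}\Big\|\sum_{\pi\in S_n}f_n(t,x)^\pi\Big\|^2<\infty,\qquad \sum_{n\ge1}\frac1{(n-1)!}\Big\|\sum_{\pi\in S_n,\ \pi(n)=n}f_n(t,x)^\pi\Big\|^2<\infty.
\end{equation}
The first condition is the $L^2(\Omega)$-convergence of \eqref{e:chaos}. The second says that the integrand lies in $L^2(\Omega;\cH)$.

The growth of the solution is governed by
\begin{equation}\label{e:vartheta}
\vartheta:=\Theta(a)-1=2\beta+2\gamma-1-\frac{\beta(2-2H)}{\alpha},
\end{equation}
which is the number $2H_0\theta+1$ of \cite{GSS}. Displaying the initial data in the notation, we get from \eqref{e:Y}
\begin{equation}\label{e:scale}
\cF f_n(Lt,L^{\beta/\alpha}x;\mu_0,\mu_1/L)(\bs,\bxi)=L^{n(\beta+\gamma-1)}\,\cF f_n(t,x;\mu_0,\mu_1)(\bs/L,L^{\beta/\alpha}\bxi).
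\end{equation}
The linear map on kernels on the right of \eqref{e:scale} commutes with permutations. By \eqref{e:norm}, it multiplies norms by $L^{n(\vartheta+h)/2}$.

\begin{theorem}\label{th:main}
Let $H_0\in[1/2,1)$ and $H\in(0,1/2]$. Equation \eqref{e:fde} has a global mild Skorohod solution if and only if
\begin{equation}\label{e:new}
\begin{cases}
2\alpha+\frac\alpha\beta\min\big(2\gamma-3+4H_0,\ 2\gamma-1+\frac{\beta(1-2H)}{\alpha},\ 0\big)>3-4H, & \text{if }\beta<2,\\[3pt]
\alpha\min(\gamma+2H_0,2)>3-4H\ \text{ and }\ \alpha\big(\gamma+H_0+\frac12\big)>2-2H, & \text{if }\beta=2.
\end{cases}
\end{equation}
In that case the solution is unique, $\vartheta>0$, and for all $t\ge0$, $x\in\R$ and $p\ge2$,
\begin{align}
\|u(t,x)\|_p&\le C_1J_0(t)\exp\Big(C_2\,|\lambda|^{2/\vartheta}\,p^{1/\vartheta}\,t^{1+(2H_0-1)/\vartheta}\Big),\label{e:up}\\
\|u(t,x)\|_p&\ge c_1J_0(t)\exp\Big(c_2\,|\lambda|^{2/\vartheta}\,p^{1/\vartheta}\,t^{1+(2H_0-1)/\vartheta}\Big).\label{e:low}
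\end{align}
The positive constants $c_1,c_2,C_1,C_2$ depend only on $\alpha,\beta,\gamma,\nu,H_0,H$.
\end{theorem}

\begin{remark}\label{re:cond}
Condition \eqref{e:new} is equivalent to $\vartheta>0$ together with
\begin{equation}\label{e:C}
2\alpha>1+2a,\qquad \Theta(2a)-\iota+2h>1,\qquad \Theta(a)-\iota+h>1 .
\end{equation}
For $\beta<2$, the three entries of the minimum correspond to the second inequality of \eqref{e:C}, to $\vartheta>0$, and to the first inequality; the third inequality follows from $\vartheta>0$. For $\beta=2$, \eqref{e:new} is a restatement of \eqref{e:C}, whose third inequality gives $\vartheta>1-h>0$. Under \eqref{e:C} the two numbers
\begin{equation}\label{e:rho}
\rho:=\frac{\Theta(a)-\iota+h-1}{2},\qquad \kappa:=\min\Big(\frac{\alpha\rho}{\beta},\ \alpha-1+H\Big)
\end{equation}
are positive.
\end{remark}

The proof of existence rests on two propositions. The first concerns symmetrization and does not involve the equation.

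\begin{proposition}\label{pr:sym}
For every integer $M\ge1$ there is a constant $C_M$, depending only on $M$ and $H_0$, with the following property. Let $n\ge1$, $\bk\in\N_0^n$, and let $F$ be a kernel of order $n$ such that $\cF F(\bs,\bxi)=0$ unless
\begin{equation}\label{e:supp}
0<s_1<\dots<s_n<n\qquad\text{and}\qquad s_{j+1}-s_j\ge2^{-k_j}\quad(1\le j<n).
\end{equation}
Then for every subset $\Pi\subset S_n$,
\[
\Big\|\sum_{\pi\in\Pi}F^\pi\Big\|\le C_M^n\,(n!)^{H_0}\,2^{|\bk|/M}\,\|F\| .
\]
\end{proposition}

\begin{proof}
Split $\{1,\dots,n-1\}$ into its $M$ residue classes modulo $M$, some of which may be empty. One of them, say $Z$, satisfies $\sum_{j\in Z}k_j\le|\bk|/M$. For $\mathbf c=(c_j)_{j\in Z}$ with $c_j\in2^{-k_j}\mathbb Z$, let
\[
F_{\mathbf c}=F\prod_{j\in Z}\one_{(c_j-2^{-k_j},\,c_j]}(s_j).
\]
Then $F=\sum_{\mathbf c}F_{\mathbf c}$, and $\|F_{\mathbf c}\|\le C^n\|F\|$ by Lemma \ref{le:int} with one interval. By \eqref{e:supp}, wherever $\cF F_{\mathbf c}\ne0$ we have
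\begin{equation}\label{e:cut}
s_j\le c_j<s_{j+1}\qquad\text{for all }j\in Z.
\end{equation}

We count the vectors $\mathbf c$ with $F_{\mathbf c}\ne0$. By \eqref{e:cut}, the integers $\lceil c_j\rceil$, $j\in Z$, form a nondecreasing sequence in $\{1,\dots,n\}$. There are $\binom{n+|Z|-1}{|Z|}\le4^n$ such sequences, and each value of $\lceil c_j\rceil$ allows $2^{k_j}$ values of $c_j$. Hence there are at most $4^n2^{|\bk|/M}$ such vectors.

Fix one of them. The points $c_j$ cut $(0,n]$ into intervals $A_1,\dots,A_m$, open on the left and closed on the right. By \eqref{e:cut}, $F_{\mathbf c}$ is supported in time in a single box $A_{\ell(1)}\times\dots\times A_{\ell(n)}$. Any $M$ consecutive elements of $\{1,\dots,n-1\}$ meet $Z$, so each interval $A_i$ occurs in this box $n_i\le M$ times. Each $F_{\mathbf c}^\pi$ is supported in the correspondingly permuted box. At most $n!$ distinct boxes arise, and each arises from at most $\prod_in_i!\le M^n$ permutations. Grouping the permutations by box and applying \eqref{e:tensor}, we get
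\[
\Big\|\sum_{\pi\in\Pi}F_{\mathbf c}^\pi\Big\|\le C^n\Big(n!\,\big(M^n\|F_{\mathbf c}\|\big)^{1/H_0}\Big)^{H_0}\le(CM)^n(n!)^{H_0}\|F\| .
\]
Summing over $\mathbf c$ completes the proof.
\end{proof}

The second proposition handles a single ordering of the time variables.

\begin{proposition}\label{pr:chain}
Assume \eqref{e:C}. Let $\rho',\kappa'\ge0$ satisfy $\rho'+\beta\kappa'/\alpha<\rho$ and $\kappa'<\alpha-1+H$. There are $C,\delta>0$ such that for all $n\ge1$ and $\bk\in\N_0^n$, with $\sigma_0=\eta_0=0$,
\[
\int_{\R^{2n}}\jp{\sigma_n}^{2\rho'}|\eta_n|^{2\kappa'}\prod_{j=1}^n|G_{k_j}(\sigma_j,\eta_j)|^2\,\frac{|\eta_j-\eta_{j-1}|^a}{|\sigma_j-\sigma_{j-1}|^{h}}\,\ud\boldsymbol\sigma\,\ud\boldsymbol\eta\le C^n2^{-2\delta|\bk|}.
\]
\end{proposition}

\begin{proof}
Let $q=\min(h,\beta a/\alpha)$ and $d_i=1-h+(1-i)q+\e$ for $i=0,1,2$. We claim that for small $\e>0$,
\begin{equation}\label{e:d}
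d_i+2\rho'<\Theta(ia+2\kappa')-\iota\quad(i=0,1),\qquad d_i<\Theta(ia)-\iota\quad(i=0,1,2).
\end{equation}
For $i=1$ the first inequality follows from $\rho'+\beta\kappa'/\alpha<\rho$. Passing to $i=0$ adds $q$ on the left and $\beta a/\alpha\ge q$ on the right. For $i=0,1$ the second inequality follows from the first. For $i=2$ we need $\Theta(2a)-\iota+h+q>1$. This is the second inequality of \eqref{e:C} if $q=h$, and the third if $q=\beta a/\alpha$.

Since $|\eta_j-\eta_{j-1}|^a\le|\eta_j|^a+|\eta_{j-1}|^a$,
\[
\prod_{j=1}^n|\eta_j-\eta_{j-1}|^a\le\sum_{w_2,\dots,w_n\in\{0,1\}}\ \prod_{j=1}^n|\eta_j|^{i_ja},\qquad i_j=1-w_j+w_{j+1},\quad w_1=w_{n+1}=0 .
\]
Fix one of the $2^{n-1}$ terms, and note that $i_n\le1$. We have $2a<2\alpha-1$ and $a+2\kappa'<2\alpha-1$, so by \eqref{e:d} Lemma \ref{le:Gk} applies to each integral in $\eta_j$. For some $\delta>0$, the contribution of the term is therefore at most
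\[
C^n2^{-2\delta|\bk|}\int_{\R^n}\prod_{j=1}^n\jp{\sigma_j}^{-d_{i_j}}|\sigma_j-\sigma_{j-1}|^{-h}\,\ud\boldsymbol\sigma .
\]
Now $d_{i_j}+qw_{j+1}=1-h+qw_j+\e$, and Lemma \ref{le:conv} gives
\[
\int_\R\jp{\sigma_j}^{-d_{i_j}}\jp{\sigma_j}^{-qw_{j+1}}|\sigma_j-\sigma_{j-1}|^{-h}\,\ud\sigma_j\le C\jp{\sigma_{j-1}}^{-qw_j}.
\]
Integrating in the order $\sigma_n,\dots,\sigma_1$ bounds the last $n$-fold integral by $C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The necessity of \eqref{e:new} is part of Proposition \ref{pr:nec} below. Here we prove the other assertions.

\emph{Step 1. The chaos estimate.} Assuming only \eqref{e:C}, we show that for every $\Pi\subset S_n$,
\begin{equation}\label{e:key}
\frac1{n!}\Big\|\sum_{\pi\in\Pi}f_n(t,x)^\pi\Big\|^2\le J_0(t)^2\,\frac{(C\lambda^2t^{\vartheta+h})^n}{(n!)^{\vartheta}} .
\end{equation}
First let $0\le t\le n$. Write $r_j=s_{j+1}-s_j$ and $f_{n,\bk}(t,x)=f_n(t,x)\prod_{j=1}^n\chi_{k_j}(r_j)$. Then $f_{n,\bk}(t,x)=\lambda^nB(s_1)F_\bk(t,x)$, where $B(s)=e^{-s}J_0(s)\one_{(0,n]}(s)$ and
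\[
\cF F_\bk(t,x)(\bs,\bxi)=e^{t-ix\eta_n}\prod_{j=1}^ne^{-r_j}\chi_{k_j}(r_j)\,\cF Y(r_j,\eta_j),\qquad\bs\in\R^n .
\]
With $\sigma_j=\tau_1+\dots+\tau_j$ we have $\sum_j\tau_js_j=t\sigma_n-\sum_jr_j\sigma_j$. Hence
\begin{equation}\label{e:Fhat}
\widehat{F_\bk(t,x)}(\boldsymbol\tau,\bxi)=e^{t(1-i\sigma_n)-ix\eta_n}\prod_{j=1}^n\overline{G_{k_j}(\sigma_j,\eta_j)} .
\end{equation}
Proposition \ref{pr:chain} with $\rho'=\kappa'=0$ gives $\|F_\bk(t,x)\|\le C^n2^{-\delta|\bk|}$, since $e^t\le e^n$. Next,
\[
B=e^{-n}J_0(n)\one_{(0,n]}-\int_0^n\big(e^{-r}J_0(r)\big)'\,\one_{(0,r]}\,\ud r .
\]
By Lemma \ref{le:int} and Minkowski's inequality, multiplication by $B(s_1)$ increases the norm by a factor of at most $CJ_0(n)$. Thus $\|f_{n,\bk}(t,x)\|\le C^n|\lambda|^nJ_0(n)2^{-\delta|\bk|}$.

The kernel $f_{n,\bk}(t,x)$ satisfies \eqref{e:supp}. Also $\widehat f_n=\sum_\bk\widehat f_{n,\bk}$ pointwise, by dominated convergence. Proposition \ref{pr:sym} with a fixed $M\ge2/\delta$ now yields
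\begin{equation}\label{e:timen}
\Big\|\sum_{\pi\in\Pi}f_n(t,x)^\pi\Big\|\le C^n|\lambda|^nJ_0(n)(n!)^{H_0}\sum_{\bk\in\N_0^n}2^{-\delta|\bk|/2}\le C^n|\lambda|^nJ_0(n)(n!)^{H_0}.
\end{equation}
For arbitrary $t>0$, use \eqref{e:scale} with $L=n/t$, and apply \eqref{e:timen} at time $n$ with the data $(\mu_0,\mu_1t/n)$. We obtain
\[
\Big\|\sum_{\pi\in\Pi}f_n(t,x)^\pi\Big\|^2\le C^n\lambda^{2n}J_0(t)^2\,(t/n)^{n(\vartheta+h)}\,(n!)^{1+h}.
\]
This implies \eqref{e:key}, because $\vartheta+h>0$ and $n^n\ge n!$.

\emph{Step 2. Existence and the upper bound.} Under \eqref{e:new} we have $\vartheta>0$. By \eqref{e:key}, both series in \eqref{e:two} converge for all $t$, so a global solution exists. By \eqref{e:hyper},
\begin{equation}\label{e:series}
\|u(t,x)\|_p\le J_0(t)\sum_{n\ge0}\frac{y^n}{(n!)^{\vartheta/2}},\qquad y=\big(C(p-1)\lambda^2t^{\vartheta+h}\big)^{1/2}.
\end{equation}
The $n$-th term equals $2^{-n}\big((2y)^{2n/\vartheta}/n!\big)^{\vartheta/2}\le2^{-n}\exp\big(\frac\vartheta2(2y)^{2/\vartheta}\big)$. This proves \eqref{e:up}.

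\emph{Step 3. The lower bound.} In this step we assume only that \eqref{e:chaos} converges in $L^2(\Omega)$ at a given time $t>0$. We show that for all $L>0$ and $p\ge2$,
\begin{equation}\label{e:LB}
\|u(t,x)\|_p\ge cJ_0(t)\exp\Big(\frac{Lt}{8}-\frac{C_0L^{1+\vartheta}t^{1-h}}{\lambda^2(p-1)}\Big),
\end{equation}
where $c,C_0$ do not depend on $L$. The left side does not depend on $x$, since the noise is homogeneous in space.

Let $v$ and $U^v$ be as in Lemma \ref{le:growth}. Set $v_L(\xi)=L^{\beta+\gamma-\beta/\alpha}v(L^{-\beta/\alpha}\xi)$ and $U=U^{v_L}$. By \eqref{e:Y}, $U(s,x)=U^v(Ls,L^{\beta/\alpha}x)$. Hence
\[
m:=\sup_{0\le s\le t/4,\ x\in\R}|U(s,x)|\qquad\text{satisfies}\qquad ce^{Lt/8}\le m<\infty .
\]
For $0\le s\le t/4$ let $A=[t-s,t]$, and define $\phi\in\cH$ by
\[
\widehat\phi(\tau,\xi)=(2\pi c_*\lambda)^{-1}\,|\tau|^h|\xi|^{-a}\,\widehat{\one_A}(\tau)\,v_L(\xi).
\]
Since $h<1$ and $a<1$, its norm is finite, and $\|\phi\|^2=C\lambda^{-2}s^{1-h}L^{1+\vartheta}$. Parseval's identity in the time variables gives
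\[
\langle\tilde f_n(t,x),\phi^{\otimes n}\rangle=\lambda^{-n}\int_{\R^n}\int_{A^n}\cF\tilde f_n(t,x)(\bs,\bxi)\prod_{j=1}^nv_L(\xi_j)\,\ud\bs\,\ud\bxi .
\]
To justify this, mollify $\one_A$, and pass to the limit using convergence in $\cH$ on the left and dominated convergence on the right. By symmetry, $\tilde f_n$ may be replaced by $f_n$ on the right.

For $s_1\in A$ we have $J_0(s_1)=J_0(t-s)+\mu_1\int_0^s\one_{\{s_1>t-r\}}\,\ud r$. Insert this in \eqref{e:fn}, translate the time variables and sum over $n$. By the definition \eqref{e:U} of $U$,
\[
J_0(t)+\sum_{n\ge1}\langle\tilde f_n(t,x),\phi^{\otimes n}\rangle=J_0(t-s)\,U(s,x)+\mu_1\int_0^sU(r,x)\,\ud r .
\]
Since $J_0(t-s)\ge\frac34J_0(t)$ and $\mu_1s\le\frac14J_0(t)$, inequality \eqref{e:CM} gives
\[
J_0(t)\Big(\frac34|U(s,x)|-\frac m4\Big)\le\|u(t,0)\|_p\exp\Big(\frac{C_0L^{1+\vartheta}t^{1-h}}{\lambda^2(p-1)}\Big).
\]
The supremum of the left side over $s\le t/4$ and $x\in\R$ is $J_0(t)m/2$. This proves \eqref{e:LB}.

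If $\vartheta>0$, choose $L^\vartheta=\lambda^2(p-1)t^h/(16C_0)$. The exponent in \eqref{e:LB} is then $Lt/16$, and \eqref{e:low} follows because $p-1\ge p/2$.
\end{proof}

\begin{remark}
We compare Theorem \ref{th:main} with earlier results.
\begin{enumerate}
\item For the SHE, \eqref{e:new} reads $2H_0+H>5/4$, as conjectured in \cite{LHW}. Existence is new in the part of this region where $4H_0+12H\le3$, for example at $(H_0,H)=(0.65,0.01)$. Necessity in this case is due to \cite{CH}.
\item For the SWE, \eqref{e:new} reads $H_0+H>3/4$, whereas \cite{GSS,SSX} require $H>1/4$. In particular every $H>0$ is allowed once $H_0\ge3/4$. Formally setting $H_0=1$ gives the threshold $H>-1/4$ of \cite{WXZ}.
\item Condition \eqref{e:old} implies \eqref{e:new}, and the two coincide when $H_0=1/2$.
\item Under \eqref{e:old}, the upper bound \eqref{e:up} is that of \cite{GSS}. Compared with the lower bound there, \eqref{e:low} gains the factor $p^{1/\vartheta}$ in the exponent and has no restriction on $\beta$ or $\gamma$.
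\end{enumerate}
\end{remark}

\begin{proposition}\label{pr:nec}
Equation \eqref{e:fde} has a solution on $[0,T)$ for some $T>0$ if and only if \eqref{e:C} holds and $\vartheta\ge0$. If \eqref{e:C} holds and $\vartheta=0$, then $H_0>1/2$ and there are $c,C>0$ such that for every $p\ge2$:
\begin{enumerate}
\item the series \eqref{e:chaos} converges in $L^p(\Omega)$ when $\lambda^2(p-1)t^{2H_0-1}\le c$;
\item it is not the chaos expansion of an element of $L^p(\Omega)$ when $\lambda^2(p-1)t^{2H_0-1}\ge C$.
\end{enumerate}
In particular, \eqref{e:new} is necessary for a global solution.
\end{proposition}

\begin{proof}
In Steps 1--3 we suppose that a solution exists on $[0,T)$.

\emph{Step 1. Reduction by scaling.} If $\vartheta<0$, letting $L\to\infty$ in \eqref{e:LB} gives $\|u(t,x)\|_2=\infty$. Hence $\vartheta\ge0$.

Let $g_n(t)=\tilde f_n(t,0;1,0)$. By \eqref{e:scale}, the kernel $\mu_0g_n(1)+\mu_1t\,\tilde f_n(1,0;0,1)$ has finite norm for every $t\in(0,T)$. Using two values of $t$, we get $\|g_n(1)\|<\infty$. By \eqref{e:scale} again,
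\begin{equation}\label{e:gn}
\|g_n(t)\|=t^{n(\vartheta+h)/2}\|g_n(1)\|<\infty\qquad\text{for all }t>0 .
\end{equation}

\emph{Step 2. The second chaos.} By \eqref{e:fn} and \eqref{e:G},
\[
\int_0^\infty e^{-t}\,\widehat{g_2(t)}(\boldsymbol\tau,\bxi)\,\ud t=\frac{\lambda^2\,G(1,\xi_1+\xi_2)}{2(1+i\tau_1+i\tau_2)}\,D,\qquad D:=G(1+i\tau_2,\xi_1)+G(1+i\tau_1,\xi_2).
\]
On the set $\mathcal R=\{|\tau_1+\tau_2|\le4,\ |\xi_1+\xi_2|\le1\}$ the factor in front of $D$ is bounded away from zero. So \eqref{e:gn} and Minkowski's inequality give
\begin{equation}\label{e:D}
\int_{\mathcal R}|D|^2\,|\tau_1\tau_2|^{-h}\,|\xi_1\xi_2|^a\,\ud\boldsymbol\tau\,\ud\bxi<\infty .
\end{equation}
We restrict this integral to subsets of $\mathcal R$ on which the two terms of $D$ do not cancel.

For $\tau_1,\tau_2$ near $0$ and $\xi_1\to\infty$, the quantity $\xi_1^\alpha D$ converges uniformly to $(1+i\tau_1)^{-\gamma}+(1+i\tau_2)^{-\gamma}$, which is close to $2$. Thus $\int_1^\infty\xi^{2a-2\alpha}\,\ud\xi<\infty$. This is the first inequality of \eqref{e:C}.

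Let $\beta<2$, and put $\tau_2=R$ and $\xi_1=R^{\beta/\alpha}y$. As $R\to\infty$,
\[
R^{\beta+\gamma}D\longrightarrow2\Re\frac{e^{-i\pi\gamma/2}}{e^{i\pi\beta/2}+y^\alpha},
\]
uniformly in $\mathcal R$ for $y$ in compact subsets of $(0,\infty)$. The argument of $e^{i\pi\beta/2}+y^\alpha$ is strictly monotone in $y$, so the limit is bounded away from zero on some compact interval. Then \eqref{e:D} gives $\int_1^\infty R^{-\Theta(2a)-2h}\,\ud R<\infty$.

Let $\beta=2$, and put $\tau_2=R$ and $\omega_j=|\xi_j|^{\alpha/2}$. We have
\[
|G(1+i\tau,\xi_j)|=\jp{\tau}^{-\gamma}\jp{\tau-\omega_j}^{-1}\jp{\tau+\omega_j}^{-1}.
\]
Restrict to the part of $\mathcal R$ where $|\omega_1-R|\le1$ and $|\tau_1+\omega_2|\ge2$. There $\tau_1\sim-R$ and $\omega_2\sim R$ as $R\to\infty$, so that
\[
|D|\ge\Big(\frac1{2\sqrt2}-\frac14-o(1)\Big)R^{-\gamma-1}.
\]
For given $R$, the admissible $\xi_1$ have measure of order $R^{2/\alpha-1}$. For given $R,\xi_1,\xi_2$, the admissible $\tau_1$ have measure at least $4$. Also $|\xi_1\xi_2|^a\asymp R^{4a/\alpha}$. So \eqref{e:D} gives
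\[
\int_1^\infty R^{-2\gamma-2-2h+4a/\alpha+2/\alpha-1}\,\ud R=\int_1^\infty R^{-\Theta(2a)+1-2h}\,\ud R<\infty .
\]
In both cases we obtain the second inequality of \eqref{e:C}.

\emph{Step 3. The first chaos.} We have
\[
\int_0^\infty e^{-(1+i\sigma)t}\,\widehat{g_1(t)}(\tau,\xi)\,\ud t=\frac{\lambda\,G(1+i\sigma,\xi)}{1+i(\sigma+\tau)} .
\]
By \eqref{e:gn}, Plancherel's identity in $t$, and Lemma \ref{le:G},
\begin{align*}
\infty>\int_0^\infty e^{-2t}\|g_1(t)\|^2\,\ud t&=C\lambda^2\int_{\R^3}\frac{|G(1+i\sigma,\xi)|^2}{\jp{\sigma+\tau}^2}\,|\tau|^{-h}|\xi|^a\,\ud\tau\,\ud\xi\,\ud\sigma\\
&\ge c\lambda^2\int_\R\jp{\sigma}^{\iota-\Theta(a)-h}\,\ud\sigma .
\end{align*}
This gives the third inequality of \eqref{e:C}.

\emph{Step 4. The converse and the critical case.} Assume \eqref{e:C}. For $\vartheta>0$ a global solution has been constructed above. If $\vartheta=0$, the third inequality of \eqref{e:C} gives $h>0$. By \eqref{e:key}, both series in \eqref{e:two} converge when $\lambda^2t^h$ is small, so a local solution exists. The series in \eqref{e:series} is now geometric, which gives (1). If $\lambda^2(p-1)t^h>8C_0$, the right side of \eqref{e:LB} tends to infinity with $L$, which gives (2). Taking $p=2$ in (2) excludes a global solution, and the last assertion follows from Remark \ref{re:cond}.
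\end{proof}

\section{H\"older continuity}\label{se:holder}

In terms of the original parameters, the exponents \eqref{e:rho} are
\[
\rho=\beta+\gamma-1+H_0-\frac{\beta(1-H)}\alpha-\frac\iota2,\qquad \kappa=\alpha-1+H+\frac\alpha\beta\min\Big(\gamma-1+H_0-\frac\iota2,\ 0\Big).
\]

\begin{theorem}\label{th:holder}
Assume \eqref{e:new}. The solution has a modification that is locally H\"older continuous on $[0,\infty)\times\R$, of every order less than $\min(\rho,1)$ in time and of every order less than $\min(\kappa,1)$ in space.
\end{theorem}

\begin{remark}
For $\beta<2$ these are the exponents of \cite[Theorem 4.1]{GSS}, now under \eqref{e:new} in place of \eqref{e:old}. For $\beta=2$ we have $\kappa=\frac\alpha2\min(\gamma+H_0+\frac12,2)-1+H$, where \cite{GSS} has $\frac\alpha2\min(\gamma+1,2)-1+H$. Moreover, the assumption $\alpha\gamma>2-2H$, made there for the regularity in time, is not needed. For the SWE, $\rho=\kappa=H_0+H-\frac12$.
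\end{remark}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Fix $0<\rho'<\min(\rho,1)$ and $0<\kappa'<\min(\kappa,1)$. For $t,t'\in[0,n]$,
\[
\big|e^{t(1-i\sigma)-ix\eta}-e^{t'(1-i\sigma)-ix'\eta}\big|\le2e^n\Big(|t-t'|^{\rho'}\jp{\sigma}^{\rho'}+|x-x'|^{\kappa'}|\eta|^{\kappa'}\Big).
\]
Write $\varrho=|t-t'|^{\rho'}+|x-x'|^{\kappa'}$. By \eqref{e:Fhat} and Proposition \ref{pr:chain}, applied to the pairs $(\rho',0)$ and $(0,\kappa')$,
\[
\|F_\bk(t,x)-F_\bk(t',x')\|\le C^n2^{-\delta|\bk|}\varrho .
\]
The multiplier $B$ does not depend on $(t,x)$, and $f_{n,\bk}(t,x)-f_{n,\bk}(t',x')$ satisfies \eqref{e:supp}. The derivation of \eqref{e:timen} therefore gives
\[
n!\,\|\tilde f_n(t,x)-\tilde f_n(t',x')\|\le C^n|\lambda|^nJ_0(n)(n!)^{H_0}\varrho .
\]
Now fix $T\ge1$, let $t,t'\in[0,T]$, and use \eqref{e:scale} with $L=n/T$. This multiplies $\varrho$ by at most a fixed power of $n$, which is absorbed in $C^n$. We obtain
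\[
n!\,\|\tilde f_n(t,x)-\tilde f_n(t',x')\|^2\le J_0(T)^2\,\frac{(C\lambda^2T^{\vartheta+h})^n}{(n!)^\vartheta}\,\varrho^2 .
\]
By \eqref{e:hyper} and the Lipschitz continuity of $J_0$, it follows that $\|u(t,x)-u(t',x')\|_p\le K\varrho$ for every $p\ge2$, with $K$ independent of $t,t'\in[0,T]$ and $x,x'\in\R$. Kolmogorov's criterion completes the proof.
\end{proof}

\appendix
\section{Some auxiliary results}\label{ap}

\begin{lemma}\label{le:int}
There is $C=C(H_0)$ with the following property. If $A_1,\dots,A_m$ are disjoint bounded intervals, $g_1,\dots,g_m$ are kernels of order $n$, and $1\le j\le n$, then
\begin{equation}\label{e:one}
\Big\|\sum_{i=1}^m\one_{A_i}(s_j)\,g_i\Big\|\le C\Big(\sum_{i=1}^m\|g_i\|^{1/H_0}\Big)^{H_0}.
\end{equation}
Consequently, for kernels $g_{\mathbf i}$ indexed by $\mathbf i\in\{1,\dots,m\}^n$,
\begin{equation}\label{e:tensor}
\Big\|\sum_{\mathbf i}\one_{A_{i_1}\times\dots\times A_{i_n}}(\bs)\,g_{\mathbf i}\Big\|\le C^n\Big(\sum_{\mathbf i}\|g_{\mathbf i}\|^{1/H_0}\Big)^{H_0}.
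\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{e:tensor} follows by applying \eqref{e:one} for $j=1,\dots,n$ in turn. If $h=0$, then \eqref{e:one} is clear from Plancherel's identity. Let $0<h<1$, and for functions of one variable put
\[
\|g\|_-^2=\int_\R|\widehat g(\tau)|^2|\tau|^{-h}\,\ud\tau,\qquad[\varphi]_A^2=\int_A\int_A\frac{|\varphi(r)-\varphi(s)|^2}{|r-s|^{1+h}}\,\ud r\,\ud s .
\]
Let $q=2/(1-h)$, the exponent conjugate to $1/H_0$. We use three classical facts about the Sobolev space $W^{h/2,2}$, where $h/2<1/2$. First, $[\varphi]_\R^2=C\int|\widehat\varphi|^2|\tau|^h\,\ud\tau$ \cite[Proposition 3.4]{DPV}. Second, $\|\varphi\|_{L^q(\R)}\le C[\varphi]_\R$ for $\varphi\in W^{h/2,2}(\R)$ \cite[Theorem 6.5]{DPV}. Third, extension by zero is bounded from $W^{h/2,2}(0,1)$ to $W^{h/2,2}(\R)$ \cite[Chapter 1, Theorem 11.4]{LM}.

Let $\varphi$ be a Schwartz function. The third fact gives
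\[
[\one_A\varphi]_\R\le C\big([\varphi]_A+\|\varphi\|_{L^q(A)}\big)
\]
for $A=(0,1)$. All three terms scale in the same way, so this holds for every bounded interval with the same $C$. Since $q\ge2$ and the $A_i$ are disjoint,
\[
\Big(\sum_i[\one_{A_i}\varphi]_\R^q\Big)^{1/q}\le C\Big(\sum_i[\varphi]_{A_i}^2\Big)^{1/2}+C\|\varphi\|_{L^q(\R)}\le C[\varphi]_\R .
\]
For $g_i\in L^2(\R)$, Plancherel's identity gives $|\int\varphi\sum_i\one_{A_i}g_i|\le C\sum_i\|g_i\|_-[\one_{A_i}\varphi]_\R$. Applying H\"older's inequality and taking the supremum over $[\varphi]_\R\le1$, we get
\[
\Big\|\sum_i\one_{A_i}g_i\Big\|_-\le C\Big(\sum_i\|g_i\|_-^{1/H_0}\Big)^{H_0}.
\]
This extends to $g_i\in L^1(\R)$ by mollification, which does not increase $\|g_i\|_-$, and Fatou's lemma.

For kernels, take the Fourier transform in all variables except $s_j$ and apply the last inequality in $s_j$. Then square and integrate in the remaining frequencies against the weight in \eqref{e:norm}. Minkowski's inequality in $L^{2H_0}$ gives \eqref{e:one}.
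\end{proof}

\begin{lemma}\label{le:G}
Let $0\le b<2\alpha-1$. Uniformly in $\Re z>0$,
\[
\int_\R|G(z,\eta)|^2|\eta|^b\,\ud\eta\asymp|z|^{-\Theta(b)}\Big(\frac{|z|}{\Re z}\Big)^{\iota}.
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $-\Theta(b)$ in $z$, so let $|z|=1$. If $\beta<2$, then $|\arg z^\beta|\le\pi\beta/2<\pi$. Hence $|z^\beta+|\eta|^\alpha|\asymp1+|\eta|^\alpha$, and the integral is of order one.

If $\beta=2$, put $\omega=|\eta|^{\alpha/2}$. Then $|z^2+\omega^2|^2\asymp(1+\omega)^2\big((\Re z)^2+(\omega-|\Im z|)^2\big)$. For $\omega\notin[1/2,2]$ this is of order $(1+\omega^2)^2$, so that region contributes a quantity of order one. The rest is of order
\[
\int_{1/2}^2\frac{\ud\omega}{(\Re z)^2+(\omega-|\Im z|)^2}\asymp\frac1{\Re z}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:Gk}
Let $0\le b<2\alpha-1$ and $d<\Theta(b)-\iota$. There are $C,\delta>0$ such that for all $k\in\N_0$ and $\sigma\in\R$,
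\[
\int_\R|G_k(\sigma,\eta)|^2|\eta|^b\,\ud\eta\le C\,2^{-2\delta k}\jp{\sigma}^{-d}.
\]
\end{lemma}

\begin{proof}
Let $\psi_k(r)=\chi_k(2^{-k}r)e^{(1/2-2^{-k})r}$. These functions form a bounded family in the Schwartz space: $\psi_0(r)=\chi_0(r)e^{-r/2}$, while for $k\ge1$ they are supported in $[1,4]$ and each derivative is bounded uniformly in $k$. Since $e^{-r}\chi_k(r)=\psi_k(2^kr)e^{-2^{k-1}r}$, Fourier inversion gives
\[
G_k(\sigma,\eta)=\frac1{2\pi}\int_\R\widehat\psi_k(y)\,G\big(2^{k-1}+i(\sigma-2^ky),\eta\big)\,\ud y .
\]
Write $\Theta=\Theta(b)$. By Minkowski's inequality, Lemma \ref{le:G}, and the bound $\jp{x-y}^s\le C_s\jp{x}^s\jp{y}^{|s|}$,
\begin{align*}
\int_\R|G_k(\sigma,\eta)|^2|\eta|^b\,\ud\eta&\le C2^{-k\Theta}\Big(\int_\R|\widehat\psi_k(y)|\,\jp{2^{-k}\sigma-y}^{(\iota-\Theta)/2}\,\ud y\Big)^2\\
&\le C2^{-k\Theta}\jp{2^{-k}\sigma}^{-d}\le C2^{-k(\Theta-\max(d,0))}\jp{\sigma}^{-d}.
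\end{align*}
Finally $\Theta>d$ by assumption, and $\Theta>2\gamma\ge0$ because $1+b<2\alpha$.
\end{proof}

\begin{lemma}\label{le:conv}
Let $0\le q\le h<1$ and $\e>0$. Then for all $\sigma'\in\R$,
\[
\int_\R|\sigma-\sigma'|^{-h}\jp{\sigma}^{-(1-h+q+\e)}\,\ud\sigma\le C\jp{\sigma'}^{-q}.
\]
\end{lemma}

\begin{proof}
The integral is bounded for $|\sigma'|\le1$. Let $R=|\sigma'|\ge1$. For $|\sigma|\le R/2$ we have $|\sigma-\sigma'|^{-h}\le CR^{-q}\jp{\sigma}^{q-h}$, so this region contributes at most $CR^{-q}$. By the substitution $\sigma=Ry$, the region $|\sigma|>R/2$ contributes at most $CR^{-q-\e}$.
\end{proof}

For a real, even function $v\in L^1(\R)\cap L^2(\R)$, define
\begin{equation}\label{e:U}
U^v(s,x)=1+\sum_{n\ge1}\int_{T_n(s)}\int_{\R^n}e^{-ix\eta_n}\prod_{j=1}^n\cF Y(s_{j+1}-s_j,\eta_j)\,v(\eta_j-\eta_{j-1})\,\ud\boldsymbol\eta\,\ud\bs,
\end{equation}
where $s_{n+1}=s$ and $\eta_0=0$. By \eqref{e:Y}, the $n$-th term is bounded by $(C\|v\|_{L^1}s^{\beta+\gamma})^n/\Gamma(n(\beta+\gamma)+1)$. Thus $U^v$ is bounded on $[0,T]\times\R$ for each $T$.

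\begin{lemma}\label{le:growth}
There are $K,c>0$ such that for $v(\xi)=Ke^{-\xi^2}$ and all $T\ge0$,
\[
m(T):=\sup_{0\le s\le T,\ x\in\R}|U^v(s,x)|\ge ce^{T/2}.
\]
\end{lemma}

\begin{proof}
In this proof $(\cdot,\cdot)$ is the inner product of $L^2(\R)$. Let $g(\eta)=G(1,\eta)=(1+|\eta|^\alpha)^{-1}$. Consider the Birman--Schwinger operator on $L^2(\R)$ with kernel $\sqrt{g(\eta)}\,v(\eta-\eta')\sqrt{g(\eta')}$. It is self-adjoint, nonnegative and nonzero. It is also compact, because truncating $g$ to $[-N,N]$ gives Hilbert--Schmidt operators that converge to it in norm. Choose $K$ so that its largest eigenvalue is $1$. The kernel is positive, so the absolute value of a maximizer of the quadratic form is again a maximizer. Hence there is a nonnegative eigenfunction $\varphi$ for the eigenvalue $1$. The function $\psi=\sqrt g\,\varphi$ satisfies
\begin{equation}\label{e:eig}
g\cdot(v*\psi)=\psi,\qquad(v,\psi)>0 .
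\end{equation}

Leaving out the integration in $\eta_n$ in \eqref{e:U}, we can write $U^v(s,x)=1+\int e^{-ix\eta}w(s,\eta)\,\ud\eta$, where
\[
w(s)=\int_0^s\cF Y(s-r,\cdot)\,P(r)\,\ud r,\qquad P(r)=v+v*w(r).
\]
By \eqref{e:Y} and Young's inequality, the series for $w$ converges in $L^1\cap L^2$, locally uniformly in $s$. The Fourier transform of $P(r)$ is $\widehat v\,U^v(r,\cdot)$. Therefore $\|P(r)\|_{L^2}\le\|v\|_{L^2}\,m(T)$ for $r\le T$.

Now switch off the source at time $T$, and set
\[
w_T(s)=\int_0^{\min(s,T)}\cF Y(s-r,\cdot)\,P(r)\,\ud r,\qquad s\ge0 .
\]
Then $w_T=w$ on $[0,T]$, and $\|w_T(s)\|_{L^2}\le Cs^{\beta+\gamma}m(T)$ for all $s$. By \eqref{e:G}, $\int_0^\infty e^{-s}w_T(s)\,\ud s=g\int_0^Te^{-r}P(r)\,\ud r$. Pairing this with $v*\psi$ and using \eqref{e:eig}, we find
\begin{align*}
\int_0^\infty e^{-s}\big(w_T(s),v*\psi\big)\,\ud s&=\int_0^Te^{-r}\big(P(r),\psi\big)\,\ud r\\
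&=(1-e^{-T})(v,\psi)+\int_0^Te^{-r}\big(w(r),v*\psi\big)\,\ud r .
\end{align*}
The integrals over $[0,T]$ cancel, which leaves
\[
(1-e^{-T})(v,\psi)=\int_T^\infty e^{-s}\big(w_T(s),v*\psi\big)\,\ud s\le Ce^{-T/2}m(T).
\]
This proves the lemma for $T\ge1$. For $T\le1$ it suffices to note that $m(T)\ge U^v(0,0)=1$.
\end{proof}

\end{document}
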